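\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, theorem}
\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theorembodyfont{\upshape}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
\newcommand{\C}{\mathbb{C}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\IMG}{\mathrm{IMG}}
\newcommand{\eps}{\varepsilon} \renewcommand{\phi}{\varphi}
\title{Hubbard trees and word growth\\
for unicritical polynomials of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document} \maketitle

\begin{abstract}
\noindent The iterated monodromy group of a postcritically finite,
non-renormalizable polynomial with a dendrite Julia set has been
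conjectured to have intermediate growth. Hlushchanka--Meyer \cite{hm}
gave a counterexample of high degree. Here the conjecture is proved for all
polynomials $z^p+c$ of odd prime degree $p$, with the upper bound
$\exp(Cn/\log\log n)$. The proof combines the Markov matrix of the Hubbard
tree, which defines the core entropy, with a conservation law at the
critical point and an estimate of mutual information. It shows as well that
the Fabrykowski--Gupta groups and the \v{S}uni\'c groups have intermediate
growth in every odd prime degree.
\end{abstract}

\section{Introduction}
In a finitely generated group, let $b(n)$ be the number of elements of word
length at most $n$. The growth is called intermediate if it is neither
polynomial nor exponential. The first examples, due to Grigorchuk
\cite{gri}, act on rooted trees. So does the iterated monodromy group
$\IMG(f)$ of a postcritically finite polynomial \cite{nek}, which is defined
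in \textbf{Section~\ref{2}}. Its growth depends on the shape of the Julia
set:
\begin{itemize}
\item It is exponential when two bounded Fatou components touch. By tuning,
this carries over to certain renormalizable dendrites; see \cite{hm}.
\item It is intermediate for $z^2+\mathrm{i}$ \cite{bp}, for some other
quadratic dendrites \cite{dk}, and for the cubic polynomial realizing the
Fabrykowski--Gupta group \cite{fg, bap}.
\end{itemize}
These examples led to the conjecture that $\IMG(f)$ has intermediate growth
whenever $f$ is non-renormalizable and its Julia set is a dendrite. It goes
back to Nekrashevych for quadratic polynomials \cite{bp, dk}.
Hlushchanka--Meyer \cite{hm} state it for general degree and show that it
can fail when the degree is high. The Fabrykowski--Gupta polynomial is the
only example of degree $>2$ that they list in its favor.

In \textbf{Section~\ref{3}} the conjecture is established for every
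polynomial $z^p+c$ of odd prime degree (Theorem~\ref{Tmain}). The tool is the
Markov matrix of the Hubbard tree. Jung \cite{jung} uses this matrix to study
the core entropy of quadratic polynomials, and shows that reducibility and
imprimitivity are due to renormalization. This relation is extended to
degree $p$, and the conjecture is reduced to a growth estimate for groups
attached to a tree with a primitive Markov matrix (Theorem~\ref{Ttree}).
That estimate covers the Fabrykowski--Gupta groups and the \v{S}uni\'c groups
\cite{su} of degree $p$ as well. For these, the closest earlier results
concern torsion groups \cite{bs} and the ternary tree \cite{bap, fr}.

In \textbf{Section~\ref{4}}, words are represented by walks on the tree. The
Markov matrix controls how often the lifts of a walk cross an edge, with the
sum over image edges replaced by a minimum. Primitivity then implies that
after a suitable number of lifts, there is almost no further cancellation.
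Reducing a growth estimate to words without cancellation is a known strategy
\cite{gri, bp, bap, fr}. The difficulty is to count these words.

This is done in \textbf{Section~\ref{5}}. At each visit to the critical value,
a walk rotates its $p$ lifts around the critical point, and for $p>2$ there
may be a choice of rotations. A conservation law modulo $p$ recovers the total
rotation from the directions in which the lifts are traveling. These
directions can be read both from the past and from the future of the walk, so
they carry little entropy.

Composite degrees and polynomials with several critical points are not
settled here, see Remark~\ref{Rcomp}. The precise order of growth is not
determined either; for the original Fabrykowski--Gupta group, the upper bound
of Bartholdi--Pochon \cite{bap} is better than the general one below.

\section{Background}\label{2}
Throughout, $p$ is a prime and $X=\Z/p\Z$.

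\subsection{Unicritical dynamics}\label{2ud}
Let $f(z)=z^p+c$ be a Misiurewicz polynomial, so the critical point $0$ is
strictly preperiodic. These are the postcritically finite maps of this form
whose Julia set $\K$ is a dendrite. Write $c_k=f^k(0)$ and
$P=\{c_k\,|\,k\ge1\}$. Near $\K$, the map $f$ is uniformly expanding for an
orbifold metric \cite[\S19]{mil}. It is \emph{renormalizable} if some iterate
$f^n$, $n\ge2$, has a polynomial-like restriction \cite{dh} of degree $p$
around $0$ with a connected Julia set.

Choose a dynamic ray $R_1$ landing at $c_1$\,. On the complement of
$\overline{R_1}$ there are inverse branches $\phi_x$\,, $x\in X$, numbered
such that $\phi_x$ continues to $\phi_{x+1}$ when $R_1$ is crossed
counterclockwise. With $\phi_x(c_1)=0$ they are continuous on $\K$, and the
sets $\K_x=\phi_x(\K)$ meet only in $0$. By expansion, two points of $\K$
coincide if their $k$-th iterates lie in a common set $\K_x$ for every
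$k\ge0$.

The \emph{Hubbard tree} $T$ is the connected hull of $P$ in $\K$. It is
forward invariant, $0$ separates it, and $c_1$ is an endpoint. Its vertices
shall be $0$, the points of $P$, and the branch points.

\subsection{Actions on rooted trees}\label{2rt}
Automorphisms of the rooted tree $X^*$ of finite words act on the right. The
\emph{section} $g|_u$ is defined by $(uw)^g=u^g\,w^{g|_u}$, so
$(gh)|_u=g|_u\,h|_{u^g}$\,. An automorphism is determined by its action on
$X^m$ together with its sections at the words $u\in X^m$.

The iterated preimages of a base point $z_0\in\C\setminus P$ form a rooted
tree, on which $\pi_1(\C\setminus P,\,z_0)$ acts by lifting loops. The image of
this action is $\IMG(f)$ \cite{nek}. Up to a change of the constant $C$, a
bound $b(n)\le\exp(Cn/\log\log n)$ is independent of the generators and passes
to finitely generated subgroups.

\subsection{Shannon entropy}\label{2se}
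For random variables with finitely many values, $H(Y)$ is the entropy and
$I(Y_1;Y_2)=H(Y_1)+H(Y_2)-H(Y_1,Y_2)\ge0$ is the mutual information. We shall
use subadditivity of $H$ and the following standard fact \cite{ct}: if $Y$ is
a function of $Y_1$ and also a function of $Y_2$\,, then $H(Y)\le I(Y_1;Y_2)$.

\section{Groups over a Hubbard tree}\label{3}

\subsection{Mixing trees and renormalization}\label{3mix}
Only the following features of the Hubbard tree are needed for the growth
estimate.

\begin{dfn}[Unicritical tree and Markov matrix]\label{Dtree}
A \emph{unicritical tree} of degree $p$ is a finite tree $T$ with vertex set
$V$ and edge set $E$, a vertex $0$, and a continuous map $f:T\to T$ with
$f(V)\subset V$, such that:

$1$. $T$ is the union of subtrees $T^x$, $x\in X$, any two of which meet
exactly in $0$. At least two of them are not reduced to $\{0\}$.

$2$. $f$ is injective on each $T^x$, and $c_1=f(0)$ is an endpoint of $T$.

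The \emph{Markov matrix} $A$ has the entry $1$ at $(e',\,e)$ if
$e'\subset f(e)$, and $0$ otherwise. $T$ is \emph{mixing} if $A$ is primitive.
\end{dfn}

A Hubbard tree has this form with $T^x=T\cap\K_x$\,. The logarithm of the
largest eigenvalue $\lambda$ of $A$ is its core entropy. In degree $2$, the
next lemma is contained in \cite[Lemma~3.9]{jung}; see also \cite{af}.

\begin{lem}[Non-renormalizable trees are mixing]\label{Lmix}
If a Misiurewicz polynomial $z^p+c$ is not renormalizable, its Hubbard tree is
mixing.
\end{lem}

\textbf{Proof:} Let $e_1$ be the edge at $c_1$\,. By expansion, every edge has
an iterate containing $0$, and the next iterate contains $e_1$\,. So the edges
covered by iterates of $e_1$ form an irreducible block of $A$. Let $n$ be its
period, and let $T_i$\,, $i\in\Z/n\Z$, be the unions of its cyclic classes,
with $e_1\subset T_1$\,. For large $k$ we have $f^k(e_1)=T_{k+1}$\,. Thus $T_i$
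is connected, $f(T_i)=T_{i+1}$\,, and $c_k\in T_k$\,. If $n=1$, then
$P\subset T_1$ gives $T_1=T$, and $A$ is primitive.

Suppose $n\ge2$. Since $0\in T_i$ implies $e_1\subset T_{i+1}$\,, each $T_i$
with $i\not\equiv0$ lies in a single set $\K_{\nu_i}$\,. Define
\[ B_i=\{z\in\K\,|\,f^k(z)\in\K_{\nu_{i+k}}\mbox{ for all $k\ge0$ with }
 i+k\not\equiv0\} \ . \]
Then $c_k\in B_k$\,, $B_0=f^{-1}(B_1)$, and $B_i=\phi_{\nu_i}(B_{i+1})$ for
$i\not\equiv0$. Imposing the conditions one after the other represents each
$B_i$ as a nested intersection of continua, because the preimage of a
continuum containing $c_1$ is connected. So $B_i$ is a continuum, and it is
full since $\K$ is a dendrite.

If we had $0\in B_i$ with $i\not\equiv0$, then $c_k\in\K_{\nu_i}$ for all
multiples $k$ of $n$. So $c_1$ and $c_{n+1}$ would have the same itinerary and
coincide, which is impossible. Hence $B_0$ is a component of $f^{-n}(B_0)$,
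and $0$ is the only critical point of $f^n$ on it. Let $\Delta$ be the
$\eps$-neighborhood of $B_0$ in the orbifold metric with its holes filled in,
and let $\Delta'$ be the component of $f^{-n}(\Delta)$ containing $B_0$\,.
Both shrink to $B_0$ as $\eps\to0$. For small $\eps$, expansion shows that
every point of $\partial\Delta'$ has distance $<\eps$ from $B_0$\,, so
$\overline{\Delta'}\subset\Delta$. Now $f^n:\Delta'\to\Delta$ is
polynomial-like of degree $p$, and its critical orbit stays in $B_0$\,. So $f$
is renormalizable. \mybox

\subsection{Vertex groups and growth}\label{3vg}

\begin{dfn}[Group over a tree]\label{Dgroup}
A \emph{group over} a unicritical tree $T$ is a group $G$ of automorphisms of
$X^*$, generated by finite subgroups $G_v$\,, $v\in V$, such that for
$h\in G_v$\,:

$1$. $h$ acts on the first letter by a translation of $X$, which is trivial
unless $v=c_1$\,.

$2$. Each section $h|_x$\,, $x\in X$, is trivial or belongs to $G_{v'}$ for a
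vertex $v'\in T^x$ with $f(v')=v$.
\end{dfn}

\begin{thm}[Growth over mixing trees]\label{Ttree}
Let $G$ be a group over a mixing unicritical tree of prime degree. There is a
constant $C$ with $b(n)\le\exp(Cn/\log\log n)$ for all $n\ge3$.
\end{thm}

The proof is given in Sections~\ref{4} and~\ref{5}. It does not exclude $p=2$,
but the choice of rotations treated in Section~\ref{5rot} arises only for
$p\ge3$, which is our concern here.

\begin{thm}[Intermediate growth in odd prime degree]\label{Tmain}
Let $p$ be an odd prime and $f(z)=z^p+c$ a Misiurewicz polynomial. Suppose that
$f$ is not renormalizable, or just that its Hubbard tree is mixing. Then
$\IMG(f)$ has intermediate growth, with $b(n)\le\exp(Cn/\log\log n)$.
\end{thm}

\textbf{Proof:} For the upper bound, by Lemma~\ref{Lmix} and
Theorem~\ref{Ttree} it suffices to embed $\IMG(f)$ into a group over $T$. We
use the kneading automata of \cite{nek, bn}, with one generator for each ray.
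Let $\mathcal{R}$ be the finite forward orbit of $R_1$\,. Set $g_R=1$ for rays
$R\notin\mathcal{R}$, and define recursively
\[ (xw)^{g_{R_1}}=(x+1)\,w \ , \qquad
 (xw)^{g_R}=x\,w^{g_{\phi_x(R)}}\quad\mbox{for }
 R\in\mathcal{R}\setminus\{R_1\} \ . \]
Let $G_v$ be generated by the $g_R$ with $R$ landing at $v$. Since $R_1$ is the
only ray of $\mathcal{R}$ at $c_1$\,, items~1 and~2 of Definition~\ref{Dgroup}
hold. For $u=x_1\dots x_m$ write
$\phi_u=\phi_{x_m}\circ\dots\circ\phi_{x_1}$\,. An element of $G_v$ changes a
word only by translating the letter after its shortest prefix $u$ with
$\phi_u(v)=c_1$\,, by an amount depending on $u$. So $G_v$ is abelian of
exponent $p$, hence finite.

Choose $z_0$ outside the closed rays of $\mathcal{R}$, and identify $u\in X^*$
with $\phi_u(z_0)$. When a path crosses a ray $R\in\mathcal{R}\setminus\{R_1\}$,
its lift by $\phi_x$ crosses $\phi_x(R)$. When it crosses $R_1$\,, the lift
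changes from $\phi_x$ to $\phi_{x\pm1}$ and crosses no ray of $\mathcal{R}$. By
induction on the level, a loop acts as the product of the elements
$g_R^{\pm1}$ over its crossings. This gives the embedding.

For the lower bound, fix a backward orbit $z_0,\,z_1,\,\dots$ and let $S_m$ be
the subgroup of $\IMG(f)$ acting trivially on the subtree rooted at $z_m$\,.
Then $S_m\subset S_{m+1}$\,. The stabilizer of $z_m$ induces on that subtree
the full iterated monodromy group based at $z_m$\,, because
$\pi_1(\C\setminus f^{-m}(P))\to\pi_1(\C\setminus P)$ is onto. Consider a
simple loop around $c_2$ based at $z_m$\,. It lifts to $p\ge3$ loops, and at
most two of these surround a point of $P$. One of them surrounds $c_1$\,. So the
loop acts non-trivially, but trivially on some subtree of the next level.
After a conjugation, this is the subtree at $z_{m+1}$\,. Thus
$S_m\neq S_{m+1}$ for all $m$. A finitely generated virtually nilpotent group
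has no infinite strictly ascending chain of subgroups. By Gromov's Theorem
\cite{gro}, the growth is not polynomial. \mybox

\begin{xmp}[Fabrykowski--Gupta groups and \v{S}uni\'c groups]\label{Xfg}
Let $p$ be odd and $B=(\Z/p\Z)^k$. Fix an automorphism $\vartheta$ of $B$ and a
surjective homomorphism $\omega:B\to\Z/p\Z$. Let $\tau$ translate the first
letter by $1$, and let $h\in B$ fix the first letter and have the sections
\[ (h|_0\,,\,h|_1\,,\,\dots,\,h|_{p-1})
 =(\tau^{\omega(h)},\,1,\,\dots,\,1,\,\vartheta(h)) \ . \]
The groups $G=\langle\tau,\,B\rangle$ are those of \cite{su}. For $k=1$ and
$\vartheta=\mathrm{id}$ this is the Fabrykowski--Gupta group of degree $p$.

Take the full tent map on $T=[c_1\,,\,c_2]$ with $T^0=[c_1\,,\,0]$ and
$T^{p-1}=[0,\,c_2]$. All entries of the $2\times2$ matrix $A$ are $1$, and $G$
is a group over $T$ with $G_{c_1}=\langle\tau\rangle$ and $G_{c_2}=B$. So
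Theorem~\ref{Ttree} applies. The lower bound is obtained as above: the
stabilizer of a letter maps onto $G$ by taking the section, and $B$ acts
trivially on $1X^*$. Hence \emph{all of these groups have intermediate growth.}
\end{xmp}

\begin{xmp}[$\beta$-type Misiurewicz points]\label{Xbeta}
Suppose the critical orbit ends on a fixed point that is an endpoint of $T$.
This point belongs to all the subtrees $T_i$ in the proof of Lemma~\ref{Lmix},
so they share its edge and $n=1$. Therefore Theorem~\ref{Tmain} applies to all
of these parameters; cf.~\cite[Proposition~3.8]{jung} for $p=2$.
\end{xmp}

\section{Walks and their lifts}\label{4}
From now on, $G$ is a group over a mixing tree $T$. Constants, including those
implied by $O(\cdot)$, depend only on $G$ and $T$. We have $\lambda>1$. Assign
lengths to the edges by a Perron eigenvector and replace $f$ with its
piecewise-linear model of slope $\lambda$, which agrees with $f$ on $V$. The
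components of $T\setminus f^{-k}(V)$ have length $O(\lambda^{-k})$ and are
mapped onto open edges by $f^k$. So every arc is mapped onto $T$ by some
iterate.

\subsection{Counting passages}\label{4cp}
Define $\psi_x:T\to T^x$ as the retraction of $T$ onto $f(T^x)$, followed by the
inverse of $f|_{T^x}$\,. Note that $\psi_x(c_1)=0$ for all $x$. Set
$\psi_u=\psi_{x_m}\circ\dots\circ\psi_{x_1}$ for $u=x_1\dots x_m$\,. By
induction from Definition~\ref{Dgroup}, for $h\in G_v$ we have
\be\label{eqsec} \psi_{u^h}(v)=\psi_u(v) \ , \qquad\mbox{and $h|_u$ is trivial
 or belongs to } G_{\psi_u(v)} \ . \ee
A point is \emph{generic} if its orbit avoids $V$; only countably many points
are not generic. The retractions collapse branches to vertices only. So for
generic $y\in T^x$, the equation $\psi_{x'}(z)=y$ means $x'=x$ and $z=f(y)$,
and $\psi_x$ is a local homeomorphism there.

A \emph{mark} is a pair $(v,\,h)$ with $h\in G_v$\,. A \emph{word} $W$ is a
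finite sequence of marks $(v_i\,,\,h_i)$, representing $g=h_1h_2\cdots$. For
$u\in X^*$ let $u_i=u^{h_1\cdots h_{i-1}}$, and let $W_u$ consist of the marks
$(\psi_{u_i}(v_i),\,h_i|_{u_i})$ with $h_i|_{u_i}\neq1$. It represents $g|_u$\,,
and $(W_u)_w=W_{uw}$\,. For an edge $e$, denote by $x_e(W)$ the number of
indices $i$ with $e\subset[v_i\,,\,v_{i+1}]$.

A \emph{walk} of length $L$ is an edge path $\gamma:[0,\,L]\to T$, traversing
one edge per unit of time, with labels $h_t\in G_{\gamma(t)}$ at the integer
times. Its \emph{product} is $h_0\cdots h_L$\,. Its $t$-th \emph{step} consists
of the $t$-th directed edge and $h_t$\,. A \emph{block} is a sequence of
consecutive steps, considered as a walk with trivial initial label. The
\emph{walk of a word} $W$ is the shortest path through its marks in the given
order, where consecutive marks at the same vertex are multiplied. It crosses
each edge $e$ exactly $x_e(W)$ times.

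For $u\in X^*$, the \emph{address} at time $t$ and the \emph{lift} of a walk
are
\[ u(t)=u^{h_0\cdots h_{\lfloor t\rfloor}} \qquad\mbox{and}\qquad
 \gamma_u(t)=\psi_{u(t)}(\gamma(t)) \ . \]
The lift is a continuous path in $T$ by (\ref{eqsec}). The lifts $\gamma_{ux}$\,,
$x\in X$, are the \emph{children} of $\gamma_u$\,. They satisfy
\be\label{eqchild} \gamma_{ux}(t)=\psi_{x+\rho_u(t)}(\gamma_u(t)) \ , \ee
where the \emph{rotation} $\rho_u(t)\in X$ changes only while $\gamma_u$ is at
$c_1$\,. We call $x+\rho_u(t)$ the \emph{current letter} of the child. For
generic $y$, let $N_u(y)$ be the number of passages of $\gamma_u$ through $y$.
Each passage of $\gamma_u$ through $f(y)$ gives a passage of exactly one child
through $y$, and there are no others. Hence
\be\label{eqsum} \sum_{w\in X^i}N_{uw}(y)=N_u(f^i(y)) \ . \ee
A \emph{return} at a generic point $y\in e$ is a pair of consecutive passages
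through $y$, between which the path stays in the interior of $e$. When a walk
runs through the marks of $W$ and has them as its labels, $\gamma_u$ runs
through the marks of $W_u$\,. These are at vertices, so if $\gamma_u$ has
$\varrho$ disjoint returns at $y$, then
\be\label{eqret} x_e(W_u)\le N_u(y)-2\varrho \ . \ee

\begin{lem}[The Markov matrix acting by minima]\label{Lmin}
For a word $W$ set $\xi_m(e)=\sum_{u\in X^m}x_e(W_u)$ and
$\mu_m=\max_e\xi_m(e)$. If $e'\subset f^i(e)$, then
$\xi_{m+i}(e)\le\xi_m(e')$. In particular, $\mu_m$ is non-increasing, and when
$A^{m_0}>0$ we have $\mu_{m+m_0}\le\min_e\xi_m(e)$.
\end{lem}

\textbf{Proof:} Choose a generic $y\in e$ with $f^i(y)\in e'$. Apply
(\ref{eqsum}) and (\ref{eqret}) to the walk of each $W_u$\,, $u\in X^m$, and
sum. \mybox

\subsection{Straight walks}\label{4sw}
For an arc $J=[y,\,y']$ with generic endpoints, let $J^\sharp$ be the component
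of $T\setminus\{y,\,y'\}$ containing the interior of $J$. It includes all
branches attached to $J$. A path is \emph{straight on} $J$ if it never enters
$J^\sharp$ and then leaves it through the same endpoint. If $J$ lies inside an
edge, a violation is a return. We need an arc through $0$ with a similar
property, although $0$ may be a branch point. It is found in the familiar star
at the dividing fixed point:

\begin{lem}[An arc through the critical point]\label{Larc}
There are letters $\sigma\neq\sigma'$, a generic point $a$ in the edge at
$c_1$\,, and $j_1\ge1$ with the following property. Set $y_0=\psi_\sigma(a)$,
$y_1=\psi_{\sigma'}(a)$, and $J_0=[y_0\,,\,y_1]$. Then $0\in J_0$\,, and
$J_0'=\psi_\sigma^{j_1}(J_0)$ is an arc inside an edge. If a lift $\gamma_u$ is
not straight on $J_0$ during some time interval, there is a $w\in X^{j_1}$ such
that $\gamma_{uw}$ is not straight on $J_0'$ during that interval.
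\end{lem}

\textbf{Proof:} Write $c_k=f^k(0)$ and define $\sigma$ by $c_1\in T^\sigma$.
Since $f$ is injective and expanding on $T^\sigma$, the orbit of $0$ cannot stay
there. Let $c_q$ be its first point outside of $T^\sigma$, say
$c_q\in T^{\sigma'}$. The points $c_0\,,\dots,c_{q-1}$ are distinct, and $0$ is
an endpoint of their connected hull $Y$. Now $f$ maps $Y$ homeomorphically onto
$f(Y)=Y\cup[0,\,c_q]$. So it permutes the branch points of $Y$, and by expansion
there is at most one. By induction, all of $c_0\,,\dots,c_{q-1}$ are endpoints
of $Y$. Thus $Y$ is a star with $q$ legs at a fixed point $\alpha$; for $q=2$ it
is an arc whose orientation is reversed.

The star $f(Y)$ has the legs $[\alpha,\,c_k]$, $1\le k\le q$, with
$0\in(\alpha,\,c_q)$. The map $\psi_\sigma$ contracts this star towards $\alpha$
and sends open legs into open legs. So $\psi_\sigma^{j_1}(0)\notin V$ for some
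$j_1$\,. Choose $a$ so close to $c_1$ that $J_0\subset(\alpha,\,c_q)$ and that
$\psi_\sigma^{j_1}(J_0)$ lies inside an edge.

Each arc $J=\psi_\sigma^i(J_0)$ lies in an open leg, and $c_1$ is the end of a
leg, so $c_1\notin J^\sharp$. Suppose a lift enters and leaves $J^\sharp$
through the same endpoint. In between it does not visit $c_1$\,, so one of its
children keeps the current letter $\sigma$. By (\ref{eqchild}), this child
enters and leaves $(\psi_\sigma J)^\sharp$ through the same endpoint. Repeat
this $j_1$ times. \mybox

Choose a generic point $z_e$ in every edge $e$, and set
$Z=\{a,\,y_0\}\cup\{z_e\,|\,e\in E\}$. Take an arc inside an edge that does not
contain $a$, and $j\ge1$ such that $f^j$ maps it onto $T$. In this arc choose a
point $\hat z$ with $f^j(\hat z)=z$ for each $z\in Z$. Let $\mathcal{J}$ be the
finite family consisting of $J_0$ and the arcs $[\hat y_0\,,\,\hat z]$ with
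$z\in Z\setminus\{y_0\}$.

\begin{dfn}[Straight walks]\label{Dstr}
A walk is \emph{$M$-straight}, if all of its lifts $\gamma_u$ with $|u|\le M$
are straight on all arcs in $\mathcal{J}$.
\end{dfn}

\begin{prop}[Most blocks become straight]\label{Pplat}
Let $W$ be a word with at most $n$ marks, and let $M,\,Q\ge1$ be integers. There
is a level $m=O(MQ)$ such that the walks of the words $W_u$\,, $u\in X^m$, have
total length at most $|E|\,n$ and contain only $O(Mn/Q)$ pairwise disjoint
blocks that are not $M$-straight.
\end{prop}

\textbf{Proof:} Set $M'=M+j_1+m_0$\,. The sequence $\mu_m$ is non-increasing and
$\mu_0\le n$. This bounds the total length, and it gives an $m<QM'$ with
$\mu_m-\mu_{m+M'}\le n/Q$.

Fix a generic point $y$ in an edge $e$ and a depth $i\le M+j_1$\,. Consider all
lifts of depth $i$ of the walks of the $W_u$\,. By (\ref{eqsum}), they pass
through $y$ at most $\mu_m$ times altogether. By Lemma~\ref{Lmin} we have
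$\xi_{m+i}(e)\ge\mu_{m+M'}$\,. So by (\ref{eqret}), they have at most $n/(2Q)$
disjoint returns at $y$.

If a block is not $M$-straight, Lemma~\ref{Larc} shows that one of its lifts of
depth $i\le M+j_1$ has a return at an endpoint $y$ of $J_0'$ or of an arc
$[\hat y_0\,,\,\hat z]$. There are $O(M)$ such pairs $(y,\,i)$, and disjoint
blocks give disjoint returns. \mybox

\section{Counting straight walks}\label{5}
Suppose a path is straight on $J=[y,\,y']$. Then its exits from $J^\sharp$ occur
alternately through $y$ and $y'$. Define its \emph{color} $\chi(t)$ to be $0$
when it is beyond $y$, or in $J^\sharp$ coming from $y$, and $1$ in the opposite
case. A path starting in $J^\sharp$ is considered as coming from the side
opposite to its first exit, or from $y$ if it never leaves. The color changes
precisely at the exits.

For integer times $s<t$, let $\epsilon(y)$ count the exits through $y$ and
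$N(y)$ all passages through $y$ in $(s,\,t]$. Let $\delta_y(t)=1$ if the path is
beyond $y$ at time $t$, and $\delta_y(t)=0$ otherwise. Then
\be\label{eqcol} \epsilon(y)-\epsilon(y')=\chi(s)-\chi(t) \qquad\mbox{and}\qquad
 N(y)=2\epsilon(y)+\delta_y(s)-\delta_y(t) \ . \ee
Hence $N(y)-N(y')=\Phi(t)-\Phi(s)$, where $\Phi$ is a bounded function of the
color and the position.

For an $M$-straight walk and $m\le M$, the \emph{state} $\Omega_t^m$ records, for
each $w\in X^*$ with $|w|\le m$ and each $J\in\mathcal{J}$, the color at time $t$
of the lift whose address at time $t$ is $w$. Note that it is indexed by
current addresses; it does not say where these lifts have started.

\subsection{The rotation at the critical point}\label{5rot}
In this subsection, $\gamma$ is an $M$-straight walk of length $L$, and all
passages are counted in a time interval $(s,\,t]$ with integer endpoints. For
$|u|\le M-j$ and $z\in Z$, (\ref{eqsum}) gives
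\be\label{eqheight} N_u(z)-N_u(y_0)
 =\sum_{w\in X^j}\Big(N_{uw}(\hat z)-N_{uw}(\hat y_0)\Big) \ . \ee
By (\ref{eqcol}) this is bounded.

A passage of $\gamma_u$ through $a$ away from $c_1$ is called a
\emph{departure}. At a departure, the child with current letter $\sigma$ leaves
$J_0^\sharp$ through $y_0$\,, and the child with current letter $\sigma'$ leaves
it through $y_1$\,. The children have no other exits from $J_0^\sharp$. Let
$n_u$ be the number of departures, and $n_u(r)$ the number of those with
$\rho_u=r$. Then $\gamma_{ux}$ has $n_u(\sigma-x)$ exits through $y_0$ and
$n_u(\sigma'-x)$ exits through $y_1$\,. Denoting its color on $J_0$ by
$\chi_{ux}$\,, we obtain
\be\label{eqshare} n_u(\sigma-x)-n_u(\sigma'-x)=\chi_{ux}(s)-\chi_{ux}(t) \ . \ee
Since $p$ is prime, $\sigma'-\sigma$ generates $X$. So these differences and the
sum $n_u$ determine all of the numbers $n_u(r)$, and $n_u(r)=n_u/p+O(1)$.

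\begin{lem}[Equal shares]\label{Lshare}
There is a constant $D$ such that for $|u|\le M-j$ and $z\in Z$,
\[ \Big|\,N_u(z)-\frac{t-s}{|E|\,p^{|u|}}\,\Big|\le D \ . \]
\end{lem}

\textbf{Proof:} For the empty word this follows from (\ref{eqheight}) and
$\sum_eN_\emptyset(z_e)=t-s$. In general we have $n_u=N_u(a)/2+O(1)$, so
\[ N_{ux}(y_0)=2n_u(\sigma-x)+O(1)=N_u(a)/p+O(1)=N_u(y_0)/p+O(1) \ . \]
The errors add up to a geometric series, and (\ref{eqheight}) gives the claim
for all $z\in Z$. \mybox

Fix $\kappa$ with $p^\kappa/|E|\ge D+3$. Then for $m\le M-j$, every lift of depth
at most $m$ passes through $y_0$ and has a departure in every time interval of
length $p^{m+\kappa}$.

\begin{prop}[The states determine the permutation]\label{Pperm}
Suppose $m\le M-j$ and $L\ge p^{m+\kappa}$. The action of $h_{s+1}\cdots h_t$ on
$X^m$ is determined by the vertices $\gamma(s)$ and $\gamma(t)$, the number
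$N_\emptyset(y_0)$, and the states $\Omega_s^{m+j}$ and $\Omega_t^{m+j}$.
\end{prop}

\textbf{Proof:} Index the lifts by their addresses at time $s$, so that
$\rho_u(s)=0$. We determine $u(t)$ and $N_u(y_0)$ by induction on $|u|$. Both are
given for the empty word. Suppose they are known for some $u$ with $|u|<m$.

At time $s$, the lifts $\gamma_{uw}$\,, $w\in X^j$, have the addresses in $uX^j$,
and at time $t$ they have the addresses in $u(t)X^j$. Their positions are
determined by these addresses and by $\gamma(s)$, $\gamma(t)$. Each term of
(\ref{eqheight}) has the form $\Phi(t)-\Phi(s)$, so the sum is known without
matching the two sets of addresses. This gives $N_u(a)$, and the positions of
$\gamma_u$ at $s$ and $t$ then give $n_u$\,.

At any time $t'$, let $\chi_{t'}[i]$ be the color on $J_0$ of the child of
$\gamma_u$ with current letter $i$. Set
\[ k=\sum_{i\in X}\chi_{t'}[i]\in\Z \qquad\mbox{and}\qquad
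 \beta_{t'}=\sum_{i\in X}i\,\chi_{t'}[i]\in\Z/p\Z \ . \]
The pattern $\chi_{t'}$ changes in two ways only. When $\rho_u$ is increased by
$r$, the pattern is translated by $r$, and $\beta$ is increased by $kr$. At a
departure, the color at $\sigma$ changes from $1$ to $0$ and the color at
$\sigma'$ from $0$ to $1$, so $\beta$ is increased by $\sigma'-\sigma$. Thus $k$
is constant along the whole walk, and
\be\label{eqcons} \beta_t-\beta_s\equiv k\,\rho_u(t)+(\sigma'-\sigma)\,n_u
 \pmod p \ . \ee
Since $\gamma_u$ has a departure at some time in $[0,\,L]$, both colors occur. So
$0<k<p$, and $k$ is invertible modulo $p$. The values of $k$, $\beta_s$\,, and
$\beta_t$ are read from the states, so (\ref{eqcons}) determines $\rho_u(t)$.

Now we know the address of each child at time $t$, hence its colors at $s$ and
$t$. So (\ref{eqshare}) gives the numbers $n_u(r)$, and (\ref{eqcol}) gives
$N_{ux}(y_0)$. \mybox

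\subsection{Information shared by past and future}\label{5inf}

\begin{lem}[Reading the state from either side]\label{Lboth}
For an $M$-straight walk of length $L$, suppose $m\le M-j$,
$\ell\ge p^{m+\kappa}$, and $\ell\le t\le L-\ell$. Then $\Omega_t^m$ is a
function of the $\ell$ steps before $t$, and it is a function of the $\ell$ steps
after $t$ as well.
\end{lem}

\textbf{Proof:} Given an address at time $t$, either block of steps determines
the corresponding lift during that block. If the lift is outside of $J^\sharp$
at time $t$, its color is given by its position. Otherwise note that it passes
through $y_0$ and through $a$ in both blocks. Here $y_0$ is an endpoint of
$J_0$\,, and $a$ lies outside of the other arcs in $\mathcal{J}$. So the lift has
entered $J^\sharp$ in the first block and leaves it in the second block, through
the other endpoint. Either event gives the color. \mybox

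\begin{prop}[Few products of straight walks]\label{Pcount}
The $M$-straight blocks of length $L=p^M$ have at most $\exp(O(L/M))$ different
products in $G$.
\end{prop}

\textbf{Proof:} We may assume that $M$ is large. Choose one such block for each
product, and let $\gamma$ be uniformly distributed on the chosen blocks. We need
to bound the entropy of its product.

\emph{A scale with little mutual information.} Denote the steps by
$Y_1\,,\dots,Y_L$ and let $Y_t$ be constant for all other $t\in\Z$. Set
\[ F(\ell)=\sum_{t\in\Z}H(Y_{t+1}\,,\dots,Y_{t+\ell}) \ , \qquad
 I_\ell(t)=I(Y_{t-\ell+1}\,,\dots,Y_t\,;\,Y_{t+1}\,,\dots,Y_{t+\ell}) \ . \]
There are finitely many possible steps, so $F(1)=O(L)$. Moreover,
\[ \frac1{2\ell}\sum_{t\in\Z}I_\ell(t)
 =\frac{F(\ell)}\ell-\frac{F(2\ell)}{2\ell} \ . \]
The sum of these non-negative terms over all powers $\ell$ of $2$ is at most
$F(1)$. The number of such powers in $[L^{1/4},\,L^{1/2}]$ is comparable to $M$,
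so one of them satisfies
\be\label{eqmi} \sum_{t\in\Z}I_\ell(t)=O(\ell L/M) \ . \ee

\emph{Sampling.} Let $S\subset G$ be the finite set of products of walks of
length at most $|E|(D+1)$. Fix a constant $\iota$ such that different elements
of $S$ act differently on $X^\iota$. Choose $m$ maximal with
$p^{m+\iota+j+\kappa}\le\ell$ and set $r=p^m$, so $\ell/r=O(1)$. By (\ref{eqmi}),
there is a residue class modulo $r$ on which the sum of $I_\ell(t)$ is $O(L/M)$.
The \emph{sample times} shall be the elements of this class in
$[\ell,\,L-\ell]$. Consider the following data:
\begin{itemize}
\item The states $\Omega_t^{m+\iota+j}$ at the sample times. By
Lemma~\ref{Lboth} and Section~\ref{2se}, each has entropy at most $I_\ell(t)$.
So their total entropy is $O(L/M)$.
\item The vertices $\gamma(t)$ at the sample times, and the numbers
$N_\emptyset(y_0)\le r$ between consecutive sample times. Their entropy is
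$O((L/r)\log r)=O(L^{3/4}\log L)$.
\item All steps before the first and after the last sample time. Their entropy
is $O(\ell)=O(L^{1/2})$.
\end{itemize}

\emph{Reconstruction.} Let $g$ be the product of the $r$ steps between two
consecutive sample times. By Proposition~\ref{Pperm}, the data determine the
action of $g$ on $X^{m+\iota}$. So they determine its action on $X^m$ and the
action of each section $g|_u$\,, $u\in X^m$, on $X^\iota$. By
Lemma~\ref{Lshare}, we have $N_u(z_e)\le D+1$ during these $r=p^m$ steps. Now
(\ref{eqret}) shows that $g|_u\in S$. So all of these sections are determined,
and hence $g$ is. Thus the product of $\gamma$ is a function of the data, whose
entropy is $O(L/M)$. \mybox

\subsection{The growth estimate}\label{5gr}

\textbf{Proof of Theorem~\ref{Ttree}:} Take the union of the groups $G_v$ as the
generating set. For large $n$, choose $M$ maximal with
$L=p^M\le\sqrt{\log n}$, so $M$ is comparable to $\log\log n$. Represent an
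element $g$ of length at most $n$ by a word $W$ with at most $n$ marks, and apply
Proposition~\ref{Pplat} with $Q=M^2L$. The resulting level satisfies
$m=O(M^3L)=o(\log n)$, so $p^m\le\sqrt n$.

Cut the walk of each $W_u$\,, $u\in X^m$, into its initial label, blocks of
length $L$, and a remainder of length $<L$. There are at most $|E|\,n/L$ blocks
altogether, and only $O(n/(ML))$ of them are not $M$-straight. Now $g$ is
determined by the following choices:
\begin{itemize}
\item The level $m$, the action of $g$ on $X^m$, the number of blocks for each
$u$, the initial labels, and the remainders. There are $\exp(O(\sqrt n\,\log n))$
possibilities.
\item The positions of the straight blocks among all blocks, with at most
$2^{|E|n/L}$ possibilities.
\item The products of the straight blocks. By Proposition~\ref{Pcount}, there
are $\exp(O(n/M))$ possibilities.
\item The steps of the remaining blocks. Their total number is $O(n/M)$, giving
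$\exp(O(n/M))$ possibilities again.
\end{itemize}
Therefore $\log b(n)=O(n/M)=O(n/\log\log n)$. \mybox

\begin{rmk}[Composite degrees]\label{Rcomp}
Primality was used twice: $\sigma'-\sigma$ generates $X$ in (\ref{eqshare}), and
$k$ is invertible in (\ref{eqcons}). Both statements can fail for a composite
degree. For example, in degree $4$ the color pattern $1010$ is invariant under
the rotation by $2$, so this rotation is not recorded by the colors of the
children. Whether $\IMG(z^d+c)$ has intermediate growth for all
non-renormalizable Misiurewicz parameters of composite degree $d$ remains open.
For general polynomials, the example in \cite{hm} shows that a further
hypothesis is needed.
\end{rmk}

\end{document}
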